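\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hydroelastic Wilton ripples]{Wilton ripples of all orders for interfacial hydroelastic waves with or without mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akers, Ambrose, and Sulon constructed sheets of periodic interfacial hydroelastic traveling waves bifurcating from a two-dimensional kernel. The surface tension varies on their sheets, and they left open the existence of Wilton ripples, for which it is fixed. We prove that Wilton ripples exist at every $1{:}n$ resonance with $n\geq4$, for all densities, all mean shears, and all masses of the interface. For $n=2$ and $n=3$ we decide existence completely when the interface is massless or there is only one fluid, and for all but at most two values of the mass otherwise. We count the branches under explicit conditions and continue them globally. We also extend the resonant sheet to the complement of a cusp. For one fluid we show that the resonant coefficient is positive at every order, so that this cusp is optimal. The positivity holds for classical capillary-gravity waves on deep water as well.
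\end{abstract}

\maketitle

\section{Introduction}

In \cite{AAS1} and \cite{AAS2}, Akers, Ambrose, and Sulon studied periodic traveling waves on an elastic sheet, with or without mass, which separates two infinitely deep irrotational fluids. The first paper obtains global branches of waves when the linearization at the flat state has a one-dimensional kernel. The second treats the case in which two wave numbers $k<l$ share a linear speed. Its main theorem gives a two-parameter family of small waves, along which both the speed $c$ and the surface tension parameter $\tau_1$ vary. In the resonant case, when $n=l/k$ is an integer, this family omits a wedge of amplitudes around the pure $k$ mode. The theorem does not produce Wilton ripples, which are curves of resonant waves with $\tau_1$ held fixed. These are expanded formally and computed for $n=2$ in \cite{AAS2}, and their existence is left open.

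We take up this problem under the hypotheses of \cite{AAS2}. For $n\geq 4$ we show that a branch of Wilton ripples always exists. For $n=3$ one exists with the possible exception of two values of the mass, and for $n=2$ there is a sharp threshold in the mass above which there are none. No exceptional values remain when the sheet is massless or the upper fluid is absent. All of these branches continue globally. We also replace the omitted wedge by a cusp of order $n$. In the non-resonant case we give a criterion for two-mode waves at fixed $\tau_1$, and it yields additional branches in the example computed in \cite{AAS2}.

The ripples are named for Wilton's work on capillary-gravity waves \cite{Wilton}; formal expansions for general pairs of modes are due to Chen and Saffman \cite{CS}. Reeder and Shinbrot proved existence for $n=2$ \cite{RS} (see \cite{HMPS} for the stability of these waves). Toland and Jones \cite{TJ}, \cite{JT} studied existence, multiplicity, and secondary bifurcation at the double eigenvalues by a Lyapunov--Schmidt reduction with symmetry. Our reduction follows this scheme, which is also developed in \cite{OS}. Barbieri, Berti, Maspero, and Mazzucchelli \cite{BBMM} used a variational reduction to obtain capillary-gravity waves at all resonant parameter values. That method is not available here, since the mass term in the model of \cite{AAS2} is not a gradient. For weakly nonlinear models, Akers and Nicholls treated $n=2$ \cite{AN}, and Creedon treated every $n$ for the Kawahara equation \cite{Creedon}. The central difficulty in \cite{Creedon} is to show that the amplitude of the $n$th harmonic does not vanish identically, and the corresponding question for the full capillary-gravity equations is raised there. We answer it in infinite depth.

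For hydroelastic waves, the sheets of \cite{AAS2} are built on arguments of Baldi and Toland \cite{BT} and of Ehrnstr\"om, Escher, and Wahl\'en \cite{EEW}. More recently, Zhang and Zhou \cite{ZZ} proved secondary bifurcation near a $1{:}2$ resonance for a massless membrane over a flow of constant vorticity, when a quadratic coefficient is nonzero. We know of no earlier existence theorem for hydroelastic Wilton ripples of every order at fixed parameters.

Two observations allow us to avoid non-degeneracy assumptions. First, the reduced equation has two cubic coefficients, and for $n\geq4$ these never vanish together. Second, the coefficient of order $n$ which couples the two modes is determined by complex waves containing only positive frequencies, and for these the problem becomes an ordinary differential equation. (Waves with one-sided spectrum were used for vortex sheets, for another purpose, in \cite{BCS}.) In the one-fluid case, a change of independent variable turns this equation into a recursion with positive terms.

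Section 2 recalls the traveling wave equations and reduces them to one equation for the interface. Section 3 states the theorems and derives them from three propositions about the reduced equations. These propositions are proved in Section 4. Section 5 applies the results to the computations of \cite{AAS2} and to capillary-gravity waves.

\section{Governing equations}

We begin with the equations of \cite{AAS2}, whose elastic terms come from the model of Plotnikov and Toland \cite{PT}, and then eliminate the vortex sheet strength.

\subsection{Traveling wave equations}

The parameters are the period $M>0$, the bending parameter $S>0$, the surface tension parameter $\tau_1>0$, the Atwood number $A\in[-1,1]$, the mass parameter $\widetilde A\geq0$, and the mean sheet strength $\overline\gamma\in\mathbb R$. The one-fluid case is $A=1$. We put $v=\pi\overline\gamma/M$.

In the frame moving with speed $c$, the interface is a smooth injective curve $z(\alpha)=x(\alpha)+iy(\alpha)$ with
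\[
z(\alpha+2\pi)=z(\alpha)+M,\qquad z_\alpha=\sigma e^{i\theta}.
\]
Here $\sigma=L/2\pi$, where $L$ is the length of one period. The tangent and normal are $T=e^{i\theta}$ and $N=iT$, arclength is denoted by $s$, and the curvature is $\kappa=\theta_\alpha/\sigma$. The vortex sheet strength $\gamma$ is $2\pi$-periodic with mean $\overline\gamma$. With
\[
W^*=\frac1{2iM}\operatorname{PV}\!\int_0^{2\pi}\gamma(\alpha')\cot\Big(\frac\pi M\big(z(\alpha)-z(\alpha')\big)\Big)d\alpha',\qquad V_W=c\cos\theta-\Re(W^*T),
\]
a traveling wave is a solution of
\begin{align}
0={}&\Re(W^*N)+c\sin\theta,\label{kin}\\
0={}&-\frac S{\sigma^3}\Big(\partial_\alpha^4\theta+\frac32\theta_\alpha^2\theta_{\alpha\alpha}-\tau_1\sigma^2\theta_{\alpha\alpha}\Big)-2\widetilde A(\cos\theta)_\alpha+\frac{(V_W\gamma)_\alpha}\sigma\label{dyn}\\
&-A\Big(\frac{(\gamma^2)_\alpha}{4\sigma^2}+2\sigma\sin\theta+(V_W^2)_\alpha\Big).\notag
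\end{align}
A wave is \emph{symmetric} if $\theta$ is odd and $\gamma$ is even. These are the waves considered in \cite{AAS2}.

\subsection{Reformulation}

Let $\psi_1$ and $\psi_2$ be the periodic harmonic functions, below and above the interface respectively, which vanish on the interface and for which $\psi_j-y$ is bounded. Let $U_j=\partial_N\psi_j$ on the interface. These functions depend only on the curve.

\begin{proposition}
Equations \eqref{kin}, \eqref{dyn} hold if and only if
\begin{equation}\label{gamma}
\gamma=\sigma\big((v-c)U_1+(v+c)U_2\big)
\end{equation}
and
\begin{multline}\label{bern}
S\Big(\kappa_{ss}+\frac{\kappa^3}2-\tau_1\kappa\Big)+2Ay+2\widetilde A\cos\theta\\
+\frac{1+A}2(c-v)^2U_1^2-\frac{1-A}2(c+v)^2U_2^2=\mathrm{const}.
\end{multline}
\end{proposition}

\begin{proof}
Evaluate the integral defining $W^*$ at points off the interface and subtract $c$. The result $w$ is the conjugate velocity in the moving frame. It is holomorphic and periodic, and it tends exponentially to $\pm v-c$ as $y\to\mp\infty$. Its boundary values from below and above are $W^*-c\pm\gamma/(2z_\alpha)$. Thus \eqref{kin} says that both flows are tangent to the interface. In that case their stream functions are periodic, and by the maximum principle they equal $(v-c)\psi_1$ and $-(v+c)\psi_2$ up to constants. The tangential velocities are then
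\[
u_1:=-V_W+\frac\gamma{2\sigma}=(v-c)U_1,\qquad u_2:=-V_W-\frac\gamma{2\sigma}=-(v+c)U_2,
\]
which gives \eqref{gamma}. Conversely, the function \eqref{gamma} has mean $\overline\gamma$, since $\int U_j\,ds=M$ over a period. The corresponding $w$ has the same jump and the same limits as the conjugate velocity of the two flows just described. By Liouville's theorem they agree, so \eqref{kin} holds.

Finally, $V_W\gamma/\sigma=(u_2^2-u_1^2)/2$ and $\gamma^2/(4\sigma^2)+V_W^2=(u_1^2+u_2^2)/2$. Hence the right side of \eqref{dyn} is minus the $\alpha$-derivative of the left side of \eqref{bern}.
\end{proof}

\subsection{Mapping properties}

The following fact is standard.

\begin{lemma}\label{lem:analytic}
On the open set of injective periodic curves $z\in C^{1,1/2}$ with $z_\alpha\neq0$, the Dirichlet--Neumann operator of either fluid region is a real-analytic function of $z$, with values in the bounded operators from $C^{1,1/2}$ to $C^{0,1/2}$. In particular, $z\mapsto U_j\in C^{0,1/2}$ is real-analytic.
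\end{lemma}

\begin{proof}
The map $z\mapsto e^{\mp2\pi iz/M}$ takes the fluid region to a bounded $C^{1,1/2}$ domain with one point removed, and this point is removable for bounded harmonic functions. Fix a reference curve. A nearby domain is the image of the reference domain under the identity plus a fixed linear extension of the displacement of the boundary. The Laplace equation pulls back to an equation in divergence form whose $C^{0,1/2}$ coefficients are analytic in $z$. The Dirichlet problem is uniquely solvable in $C^{1,1/2}$ \cite[Theorem 8.34]{GT}, and a Neumann series shows that its solution operator is analytic in $z$.
\end{proof}

For a graph $y=\eta(x)$ we write $G(\eta)$ for the Dirichlet--Neumann operator of the lower region, taken with the conormal derivative $\partial_y-\eta_x\partial_x$. Then
\begin{equation}\label{Ugraph}
U_1^2[\eta]=\frac{(1-G(\eta)\eta)^2}{1+\eta_x^2},\qquad U_2[\eta]=U_1[-\eta].
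\end{equation}

\section{Bifurcation theorem}

\subsection{Linearization and its kernel}

Fix positive integers $k<l$, and put $n=l/k$, $\xi=2\pi k/M$, and $\mu=(c,\tau_1)$. We measure lengths in units of $1/\xi$ and define
\begin{gather*}
\tau=\frac{\tau_1}{\xi^2},\qquad g=\frac{2A}{S\xi^4},\qquad \nu=\frac{\widetilde A}{S\xi^3},\\
q=\frac{2(c^2-2Acv+v^2)}{S\xi^3},\qquad d=\frac{2(Ac^2-2cv+Av^2)}{S\xi^3}.
\end{gather*}
Note that $|d|\leq q$, and that $d=q$ when $A=1$. A nearly flat interface is the graph of a $2\pi k$-periodic function $\eta$, which we take to have mean zero. If $\Pi$ denotes subtraction of the mean, then \eqref{bern} becomes
\begin{equation}\label{F}
\mathcal F(\eta;\mu):=\Pi\Big[\kappa_{ss}+\frac{\kappa^3}2-\tau\kappa+g\eta+2\nu\cos\theta+\frac{q+d}4U_1^2-\frac{q-d}4U_2^2\Big]=0.
\end{equation}
By Lemma \ref{lem:analytic}, $\mathcal F$ is analytic near $\eta=0$ as a map between the mean-zero subspaces of $H^4$ and $L^2$. Its linearization multiplies $e^{ijx}$, for nonzero $j\in k^{-1}\mathbb Z$, by
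\[
D(j)=j^4+\tau j^2-q|j|+g.
\]
We make the following assumptions on $\mu^*=(c^*,\tau_1^*)$, where $\tau_1^*>0$:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $D(1)=D(n)=0$ at $\mu=\mu^*$;
\item $c^*\neq Av$, that is, $\partial_cq\neq0$ at $c^*$.
\end{enumerate}
In the notation of \cite{AAS2}, these say that $c^*=c_\pm(k;\tau_1^*)$, $p(l,k;\tau_1^*)=0$, and $R(k;\tau_1^*)>0$. They are thus the hypotheses of the main theorem there, and they do not involve $\widetilde A$.

In all coefficients below, $\tau$, $q$, and $d$ are evaluated at $\mu^*$. Put $\omega=\tau+n^2+1$. Condition (i) gives $q=(n+1)\omega$ and $g=n(\omega+n)$, and for $j>0$
\begin{equation}\label{factor}
D(j)=(j-1)(j-n)\Lambda(j),\qquad \Lambda(j):=\omega+(j+1)(j+n).
\end{equation}
The kernel is therefore spanned by $e^{\pm ix}$ and $e^{\pm inx}$, and the parameters satisfy
\begin{equation}\label{range}
\omega>n^2+1,\qquad |d|\leq(n+1)\omega,\qquad \nu\geq0.
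\end{equation}

\subsection{Main theorem}

We call a solution \emph{small} if $(\eta;\mu)$ lies in a sufficiently small neighborhood of $(0;\mu^*)$ in $H^4\times\mathbb R^2$. Let $a$ and $b$ be the coefficients of $e^{ix}$ and $e^{inx}$ in $\eta$. For symmetric waves they are real, and to first order they are multiples of the amplitudes $t_1,t_2$ of \cite{AAS2}. When $n$ is an integer, we will see that a small solution has minimal period $M/k$ if $a\neq0$, and has period $M/l$ if $a=0$. Translation by $M/2k$ reverses the sign of $a$.

\begin{definition}
Let $n$ be an integer. A \emph{ripple} is a small solution with $a\neq0$. A \emph{Wilton branch} is an arc of symmetric ripples with $a>0$ and $\tau_1=\tau_1^*$ which issues from $(0;\mu^*)$ and has a parametrization that is analytic up to and including this endpoint.
\end{definition}

To state the results, let
\[
r_1=\frac1{\Lambda(2)},\qquad r_\pm=\frac1{\Lambda(n\pm1)},\qquad r_2=\frac1{\Lambda(2n)}.
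\]
For $n\neq2$ define $P_1=P_1^0+Q_1$ and $P_2=P_2^0+Q_2$, where
\begin{align*}
P_1^0&=-\Big(3n-\frac72-\frac2n\Big)\omega-(n^2+1)\Big(2n+\frac32\Big)+5,\\
P_2^0&=\Big(\frac{n^3}2+3n^2-4n-2\Big)\omega-5n^5+n^2(n^2+1)\Big(\frac{3n}2+2\Big),\\
Q_1&=(d+\nu)\Big[-\frac{2(d-2\nu)}{n-2}r_1-\frac{4(nd-(n+1)\nu)}nr_+\\
&\hspace{12em}+\frac{4(n-1)((n-1)d-n\nu)}{n(n-2)}r_-\Big],\\
Q_2&=-\frac{2n^2(d+\nu)(d-2\nu)}{2n-1}r_2+4n(d+\nu)(d-(n+1)\nu)r_+\\
&\hspace{9em}-\frac{4(n-1)(d-n\nu)((n-1)d-n\nu)}{n-2}r_-.
\end{align*}
For $n=2$ we use the same formulas without the terms containing $r_1$ and $r_-$. For integer $n$ there is also a resonant coefficient $\Gamma_n$, defined in \eqref{structure} below. Its first two values are
\begin{equation}\label{G23}
\Gamma_2=d+\nu,\qquad \Gamma_3=4r_1(d+\nu)^2-\tfrac52\omega.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\upshape(i)} and {\upshape(ii)}, and fix $\tau_1=\tau_1^*$.

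\smallskip\noindent
{\bf Resonant case.} Let $n$ be an integer. The symmetric ripples with $a>0$ form finitely many Wilton branches.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $n\geq4$, there is at least one branch. There is exactly one if $P_1P_2>0$. There are exactly three if $P_1P_2<0$, and on two of them $b/a\to\pm\sqrt{-P_1/P_2}$. Whenever $P_1\neq0$, there is a branch, parametrized analytically by $a$, on which
\begin{equation}\label{asym}
b=-\frac{\Gamma_n}{nP_1}a^{n-2}+O(a^{n-1}).
\end{equation}
\item If $n=3$, there is at least one branch provided that $\widetilde A=0$, or $A=1$, or $P_2\neq0$. The last condition excludes at most two values of $\widetilde A$. If $P_2\neq0$ and the real roots of
\begin{equation}\label{cubic}
\tfrac13\Gamma_3+P_1\rho-3(\Gamma_3-20r_1d\nu)\rho^2+P_2\rho^3
\end{equation}
are simple, then the branches correspond bijectively to these roots, with $b/a\to\rho$.
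\item If $n=2$ and $(d+\nu)(d-2\nu)>0$, there are exactly two branches, and on them $b/a\to\pm\frac12\sqrt{(d+\nu)/(d-2\nu)}$. If this product is negative, there are none. If it is zero, there is at least one provided that $\widetilde A=0$ or $A=1$.
\end{enumerate}

\noindent
{\bf Non-resonant case.} Suppose that $n$ is not an integer. If $P_1P_2>0$, there is no small symmetric solution with $ab\neq0$. If $P_1P_2<0$, such solutions form exactly four analytic arcs issuing from $(0;\mu^*)$, one in each quadrant of the $(a,b)$-plane. On them $b/a\to\pm\sqrt{-P_1/P_2}$, and translation identifies them in pairs.
\end{theorem}

In the two principal physical cases the answer needs no coefficients.

\begin{corollary}\label{cor}
Assume {\upshape(i)} and {\upshape(ii)}, and let $n\geq2$ be an integer. If $\widetilde A=0$, a Wilton branch exists. If $A=1$, a Wilton branch exists if and only if $n\geq3$ or $\widetilde A\leq(c^*-v)^2$. If $A=1$, $\widetilde A=0$, and $n\geq4$, the branch is unique, and $b/a^{n-2}$ has a positive limit along it.
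\end{corollary}

Next we let $\tau_1$ vary. The resonant sheet of \cite{AAS2} covers amplitudes with $|t_2|>|t_1|\tan\delta$, in a disc whose radius depends on $\delta>0$. The following theorem covers the region $|b|>|a|^n/\varepsilon$.

\begin{theorem}\label{thm:sheet}
Assume {\upshape(i)} and {\upshape(ii)}, and let $n$ be an integer.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There are $\varepsilon>0$ and an analytic map $(a,b,t)\mapsto(\eta;\mu)$ on $(-\varepsilon,\varepsilon)^3$, equal to $(0;\mu^*)$ at the origin, whose value is a symmetric traveling wave with amplitudes $a,b$ whenever $tb=a^n$.
\item Suppose that $\Gamma_n\neq0$. Then every small solution is a translate of a symmetric one, and every symmetric ripple belongs to the family in {\upshape(a)}. Moreover, $a^n/b\to0$ along every sequence of symmetric ripples converging to $(0;\mu^*)$, so the cusp cannot be removed or its order increased.
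\item If $A=1$, then $\Gamma_n>0$. In general $\Gamma_n$ is a polynomial of degree exactly $n-1$ in $\widetilde A$, and so it vanishes for at most $n-1$ values of the mass.
\end{enumerate}
\end{theorem}

Finally, the branches at fixed $\tau_1$ are global. For a symmetric wave, not necessarily a graph, put
\[
\mathcal Q=|c|+L+\|\kappa\|_\infty+\sup_{\alpha\neq\alpha'}\frac{|\alpha-\alpha'|}{|z(\alpha)-z(\alpha')|}.
\]

\begin{theorem}\label{thm:global}
Each branch or arc in Theorem \ref{thm:main} is part of a continuous, locally injective curve $t\mapsto(\theta(t),c(t))\in C^1\times\mathbb R$, $t\in\mathbb R$, of symmetric traveling waves with $\tau_1=\tau_1^*$. The curve has an analytic reparametrization near each point. Either it is periodic, or $\mathcal Q\to\infty$ as $t\to\pm\infty$.
\end{theorem}

\subsubsection{Lyapunov--Schmidt reduction}

We extend $\mathcal F$ holomorphically to small complex $\eta$, and write
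\[
\eta=ae^{ix}+a'e^{-ix}+be^{inx}+b'e^{-inx}+\eta^\perp,
\]
where $\eta^\perp$ has no component in the kernel. By \eqref{factor}, the linearization is invertible on the remaining modes. The analytic implicit function theorem therefore solves the corresponding part of \eqref{F} uniquely for $\eta^\perp=\eta^\perp(a,a',b,b';\mu)$, and $\eta^\perp$ vanishes to second order in the amplitudes. Let $\Phi_1$ and $\Phi_n$ be the coefficients of $e^{ix}$ and $e^{inx}$ in the resulting $\mathcal F(\eta;\mu)$. The small real solutions are given by $a'=\bar a$, $b'=\bar b$, and $\Phi_1=\Phi_n=0$.

The map $\mathcal F$ commutes with translations, with reflection in $x$, and with conjugation. By uniqueness of $\eta^\perp$, we obtain the following rule for the Taylor series of both $\eta$ and $\mathcal F(\eta;\mu)$:
\begin{equation}\label{rule}
\begin{gathered}
\text{the coefficient of }a^{j_1}(a')^{j_2}b^{j_3}(b')^{j_4}\text{ is a real multiple of }e^{imx},\\
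\text{where }m=j_1-j_2+n(j_3-j_4).
\end{gathered}
\end{equation}
This proves the statements about periods made above. It also shows that $\eta$ is a convergent power series in $ae^{ix}$, $a'e^{-ix}$, $be^{inx}$, $b'e^{-inx}$, and hence is jointly analytic in $x$, the amplitudes, and $\mu$. A real $\eta$ is even exactly when $a$ and $b$ are real.

Now take $a'=a$ and $b'=b$ real. Since $n>1$, every monomial in $\Phi_1$ contains $a$. A monomial in $\Phi_n$ which does not contain $b$ has $j_1-j_2=n$. There are thus analytic functions $\Psi_1,\Psi_n,J$ with
\begin{equation}\label{structure}
\Phi_1=a\Psi_1(a,b;\mu),\qquad \Phi_n=b\Psi_n(a,b;\mu)+a^nJ(a;\mu),\qquad \Gamma_n:=J(0;\mu^*),
\end{equation}
where the term $a^nJ$ is absent if $n$ is not an integer. At $a=b=0$ we have $\Psi_1=D(1)$ and $\Psi_n=D(n)$. By (ii) we may use $(q,\tau)$ as coordinates in place of $\mu$, and then
\begin{equation}\label{jac}
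\frac{\partial(\Psi_1,\Psi_n)}{\partial(q,\tau)}(0,0;\mu^*)=\begin{bmatrix}-1&1\\-n&n^2\end{bmatrix}.
\end{equation}

\subsubsection{Solving the reduced equations}

Fix $\tau_1=\tau_1^*$. By \eqref{jac}, the equation $\Psi_1=0$ determines an analytic function $c=c(a,b)$. The small symmetric solutions with $a\neq0$ then correspond to the zeros, with $a\neq0$, of
\[
f(a,b):=\frac1n\Phi_n\big(a,b;c(a,b),\tau_1^*\big).
\]
The next three propositions are proved in Section \ref{sec:asym}. We write $O_m$ for an analytic function vanishing to order $m$ at $a=b=0$.

\begin{proposition}\label{prop:exp}
If $n\notin\{2,3\}$, then $f=b(P_1a^2+P_2b^2)+O_4$. If $n=3$, then $f=a^3C(b/a)+O_4$, where $C$ is the polynomial \eqref{cubic}. If $n=2$, then
\[
f=\tfrac12(d+\nu)a^2-2(d-2\nu)b^2+O_3,
\]
and if in addition $d=2\nu$, then $f=\frac32\nu a^2+b(P_1a^2+P_2b^2)+O_4$. The formulas \eqref{G23} hold.
\end{proposition}

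\begin{proposition}\label{prop:sign}
Assume \eqref{range}, and let $n$ be an integer.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Let $n\geq4$. If $(d+\nu)(d-2\nu)\geq0$, then $P_1<0$. Otherwise $P_2+\frac12n^2P_1<0$. In particular, $(P_1,P_2)\neq(0,0)$.
\item If $A=1$, and either $n=3$, or $n\geq4$ and $\nu=0$, then $P_2<0$.
\item If $n=3$ and $\nu=0$, then $(\Gamma_3,P_1)\neq(0,0)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:gamma}
For every integer $n\geq2$, $\Gamma_n$ is a polynomial of degree $n-1$ in $\nu$ with positive leading coefficient. If $A=1$, then $\Gamma_n>0$ for all $\nu\geq0$.
\end{proposition}

We also need an elementary fact about plane curves.

\begin{lemma}\label{lem:zeros}
Let $f=f_0+O_{m+1}$, where $f_0\neq0$ is a real homogeneous polynomial of degree $m\geq1$, and let $C(\rho)=f_0(1,\rho)$. Near the origin, the zeros of $f$ with $a>0$ form finitely many disjoint analytic arcs issuing from the origin. If $C$ takes both signs, there is at least one arc. For each simple real root $\rho$ of $C$ there is exactly one arc with $b/a\to\rho$, and on it $b$ is analytic in $a$. If $f_0(0,1)\neq0$, then $b/a$ tends to a real root of $C$ on every arc.
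\end{lemma}

\begin{proof}
The first statement is Puiseux's theorem. If $C$ takes both signs, then so does $f$ on every small open half-circle in $\{a>0\}$, and hence $f$ has a zero there. The statement about simple roots follows by applying the implicit function theorem to the analytic function $a^{-m}f(a,a\rho)=C(\rho)+O(a)$. Finally, $f_0$ vanishes on the tangent direction of each arc at the origin.
\end{proof}

\subsubsection{Proof of main theorem}

We apply Lemma \ref{lem:zeros} to the expansions in Proposition \ref{prop:exp}. The function $f$ is not identically zero. For $n\geq4$ this follows from Proposition \ref{prop:sign}(a). For $n=3$, the polynomial \eqref{cubic} could vanish identically only if $\Gamma_3=0$, and we will see in \eqref{P1three} that $P_1<0$ in that case. For $n=2$, the quadratic part vanishes only if $d=\nu=0$, and then $P_1=-\frac32(\omega+15)\neq0$. The number of branches is therefore finite.

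Let $n\geq4$. Then $C(\rho)=\rho(P_1+P_2\rho^2)$ is a nonzero odd polynomial. It takes both signs, so a branch exists. If $P_1P_2\neq0$, its real roots are simple and give the stated count. If $P_1\neq0$, the simple root $\rho=0$ gives a branch with $b=O(a^2)$. By \eqref{structure}, $f(a,0)=\Gamma_na^n/n+O(a^{n+1})$, while on this branch
\[
-f(a,0)=f(a,b)-f(a,0)=b\big(P_1a^2+O(a^3)\big).
\]
This proves \eqref{asym}.

Let $n=3$. If $P_2\neq0$, then $C$ is a cubic and takes both signs. By Proposition \ref{prop:sign}(b), this includes the case $A=1$. As a function of $\nu$, $P_2$ is a quadratic with leading coefficient $\frac{36}5r_2-48r_+-72r_-<0$, so it has at most two zeros. If $\nu=0$ and $P_2=0$, then $C=\frac13\Gamma_3+P_1\rho-3\Gamma_3\rho^2$. Its discriminant $P_1^2+4\Gamma_3^2$ is positive by Proposition \ref{prop:sign}(c), so $C$ again takes both signs. The count follows from Lemma \ref{lem:zeros}.

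Let $n=2$. If $(d+\nu)(d-2\nu)\neq0$, the quadratic part of $f$ is nondegenerate, and the lemma gives the result. Suppose that the product is zero. If $\nu=0$, then $d=0$, and $C=\rho(P_1+P_2\rho^2)$ with $P_1\neq0$ takes both signs. If $A=1$, then $2\nu=d=3\omega$, and
\[
P_2=6(\omega-10)-\frac{54\omega^2}{\omega+20}<0.
\]
Thus $f(r,0)>0>f(0,r)$ for all small $r>0$, and $f$ has a zero with $a>0$ on every small circle.

In the non-resonant case, $f/b=P_1a^2+P_2b^2+O_3$ is analytic, and we apply the lemma to it in each half-plane $\pm a>0$. If $n=l'/k'$ in lowest terms, translation by $\pi k'$ sends $(a,b)$ to $((-1)^{k'}a,(-1)^{l'}b)$, and this pairs the four arcs. Theorem \ref{thm:main} is proved.

For Corollary \ref{cor}, note that when $A=1$ the inequality $2\nu\leq d$ reads $\widetilde A\leq(c^*-v)^2$. In the last statement of the corollary we have $P_1<0$, $P_2<0$, and $\Gamma_n>0$, by Propositions \ref{prop:sign} and \ref{prop:gamma}. \qed

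\subsubsection{Proof of Theorem \ref{thm:sheet}}

The matrix \eqref{jac} is invertible. Hence the system
\[
\Psi_1=0,\qquad \Psi_n+tJ=0
\]
determines $\mu$ uniquely near $\mu^*$, as an analytic function of $(a,b,t)$. By \eqref{structure}, this gives a traveling wave whenever $tb=a^n$, which proves (a).

Let $\Gamma_n\neq0$, so that $J\neq0$ nearby. For a symmetric ripple, \eqref{structure} forces $\Psi_1=0$, $b\neq0$, and $a^n/b=-\Psi_n/J$. The last quantity tends to zero at $(0;\mu^*)$, so the ripple belongs to the family in (a).

Now consider any small real solution, with complex amplitudes $a,b$, and put $\varpi=a^n\bar b$. By \eqref{rule}, $\bar b\Phi_n$ is a series with real coefficients in monomials of the form $|a|^{2j}|b|^{2j'}\varpi^m$ and $|a|^{2j}|b|^{2j'}\overline\varpi^m$. The coefficient of $\varpi$ itself is $J(0;\mu)$. The monomial $\overline\varpi$ does not occur, since it is not divisible by $\bar b$. As $|\Im\varpi^m|\leq m|\varpi|^{m-1}|\Im\varpi|$, we obtain
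\[
0=\Im(\bar b\Phi_n)=(\Gamma_n+o(1))\Im\varpi.
\]
Thus $\varpi$ is real, and a translation makes both $a$ and $b$ real. (This way of excluding asymmetric waves is known; see \cite{OS}, \cite{Seth}.) This proves (b), and (c) is Proposition \ref{prop:gamma}. \qed

\subsubsection{Proof of Theorem \ref{thm:global}}

We use Dancer's method of analytic continuation \cite{Dancer}, \cite{BuT}; see \cite{Walsh}, \cite{HTW} for other applications with a two-dimensional kernel. Since our arcs may consist of degenerate solutions, we give the argument.

Return to the unscaled variables. Let $\mathcal O$ be the open set of odd, $2\pi$-periodic $\theta\in C^1$ such that $\int_0^{2\pi}\cos\theta>0$ and the curve
\[
z(\alpha)=\sigma\int_0^\alpha e^{i\theta},\qquad \sigma=M\Big/\int_0^{2\pi}\cos\theta,
\]
is injective. Equation \eqref{bern} has the form $\theta_{\alpha\alpha\alpha}=\Pi\mathcal N(\theta,c)$, where $\mathcal N$ is analytic from $\mathcal O\times\mathbb R$ to the even continuous functions, by Lemma \ref{lem:analytic}. Let $\mathcal S$ be the zero set of $\theta-\partial_\alpha^{-3}\Pi\mathcal N(\theta,c)$. The $\theta$-derivative of this map is the identity plus a compact operator. Elements of $\mathcal S$ are smooth by Schauder estimates and bootstrapping. Convergence in $\mathcal S$ implies convergence of $\theta$ in $C^3$, so the elements near $(0,c^*)$ are small in our earlier sense.

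The sublevel sets of $\mathcal Q$ in $\mathcal S$ are compact. Indeed, along a sequence with $\mathcal Q$ bounded, a subsequence of the curves converges in $C^{1,1/2}$ to an injective curve with $z_\alpha\neq0$. By Lemma \ref{lem:analytic}, the $U_j$ are bounded along it. Hence $\theta$ is bounded in $C^3$, and a further subsequence converges in $\mathcal S$.

Near any point of $\mathcal S$, a Lyapunov--Schmidt reduction identifies the complex solutions with a finite-dimensional complex analytic set $\mathcal Z^0$. It is invariant under conjugation, and its real points are those of $\mathcal S$. Let $\mathcal Z^{j+1}$ be the singular locus of $\mathcal Z^j$. These germs are independent of the reduction, and they are empty for large $j$.

Take one of the arcs of Theorem \ref{thm:main}. Since $\eta$ is jointly analytic in $x$ and the parameters, the arc remains analytic, up to its endpoint, in the variable $\theta$. By that theorem, the arc without its endpoints is open in $\mathcal S$. Let $j$ be the largest index for which the complexified arc lies in $\mathcal Z^j$ near $(0,c^*)$. The nearby points of the arc, other than $(0,c^*)$, are then regular points of $\mathcal Z^j$. At such a point, the real points of $\mathcal Z^j$ form a manifold whose real dimension is the complex dimension of $\mathcal Z^j$. This manifold lies in the arc, so the dimension is one. The complexified arc is therefore an irreducible component of the germ of $\mathcal Z^j$ at $(0,c^*)$.

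With this $j$ fixed, let $\widetilde{\mathcal S}$ be the set of pairs $(p,\mathcal B)$, where $p\in\mathcal S$ and $\mathcal B$ is a conjugation-invariant, one-dimensional irreducible component of the germ of $\mathcal Z^j$ at $p$. Near $p$, the one-dimensional part of $\mathcal Z^j$ is a finite union of injectively parametrized holomorphic discs. Away from $p$, these discs are smooth and meet neither each other nor the rest of $\mathcal Z^j$ \cite{Chirka}. A disc which is not conjugation-invariant thus has no real point except $p$. On an invariant disc, conjugation acts as an antiholomorphic involution fixing the center, so the real points form an analytically parametrized interval through $p$. These intervals are charts which make $\widetilde{\mathcal S}$ a Hausdorff one-dimensional manifold without boundary. The same local description shows that the projection $\widetilde{\mathcal S}\to\mathcal S$ is proper; in particular $\widetilde{\mathcal S}$ is $\sigma$-compact. The component containing our arc is therefore a circle or a line. In the second case both ends leave every compact subset of $\mathcal S$, and so $\mathcal Q\to\infty$. \qed

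\section{Wilton ripple asymptotics}\label{sec:asym}

\subsection{Expansion of equations}

We prove Proposition \ref{prop:exp}. Let $\langle\cdot\rangle$ denote the mean in $x$, and let $|\partial|$ be the multiplier with symbol $|j|$. By Hadamard's variational formula, $K(\eta)=\langle\eta G(\eta)\eta\rangle$ has gradient $1-U_1^2$. Thus $\mathcal F=\Pi[\nabla\mathcal E+2\nu\cos\theta]$, where
\[
\mathcal E=\Big\langle\frac{\eta_{xx}^2}{2(1+\eta_x^2)^{5/2}}+\tau\sqrt{1+\eta_x^2}+\frac g2\eta^2\Big\rangle-\frac{q+d}4K(\eta)-\frac{q-d}4K(-\eta).
\]
The Craig--Sulem expansion of $G$ \cite{CrS} gives the cubic and quartic parts of $K$:
\[
K_3=\big\langle\eta\eta_x^2-\eta(|\partial|\eta)^2\big\rangle,\qquad
K_4=\big\langle\eta^2\eta_{xx}|\partial|\eta+(\eta|\partial|\eta)\,|\partial|(\eta|\partial|\eta)\big\rangle.
\]

Up to its mean, the quadratic part of $\mathcal F$ is
\[
\frac d2\Big[(|\partial|\eta)^2-\eta_x^2+2(\eta\eta_x)_x+2|\partial|(\eta|\partial|\eta)\Big]-\nu\eta_x^2.
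\]
The associated symmetric bilinear map sends $(e^{ijx},e^{imx})$ to $B(j,m)e^{i(j+m)x}$, where $B(-j,-m)=B(j,m)$ and
\begin{equation}\label{B}
\begin{aligned}
B(j,m)&=jm(d+\nu)&&(j,m>0),\\
B(j,-m)&=m\big((j-m)d-j\nu\big)&&(j>m>0).
\end{aligned}
\end{equation}

The cubic part of $\mathcal F$ is the gradient of
\[
\mathcal E_4=-\tfrac54\langle\eta_x^2\eta_{xx}^2\rangle-\tfrac\tau8\langle\eta_x^4\rangle-\tfrac q2K_4.
\]
Let $\chi=1$ if $n=3$ and $\chi=0$ otherwise. For $\eta=2a\cos x+2b\cos nx$ we have
\begin{align*}
\langle\eta_x^2\eta_{xx}^2\rangle&=2a^4+4n^2(n^2+1)a^2b^2+2n^6b^4-24\chi a^3b,\\
\langle\eta_x^4\rangle&=6a^4+24n^2a^2b^2+6n^4b^4-24\chi a^3b,\\
K_4&=-2a^4-4(n+1)a^2b^2-2n^3b^4+4\chi a^3b.
\end{align*}
At $\mu^*$, then, $\mathcal E_4=\frac12e_1a^4+e_*a^2b^2+\frac12e_nb^4-5\chi\omega a^3b$, with
\[
e_j=-5j^6-\tfrac32\tau j^4+2qj^3,\qquad e_*=-5n^2(n^2+1)-3\tau n^2+2q(n+1).
\]
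This contributes $\frac12\partial_a\mathcal E_4$ to $\Phi_1$ and $\frac12\partial_b\mathcal E_4$ to $\Phi_n$.

Let $n\neq2$. To second order, the coefficients of $\eta^\perp$ at the frequencies $2$, $2n$, and $n\pm1$ are
\[
-\frac{B(1,1)}{D(2)}a^2,\qquad-\frac{B(n,n)}{D(2n)}b^2,\qquad-\frac{2B(n,\pm1)}{D(n\pm1)}ab;
\]
when $n=3$, the two contributions at frequency $2$ are added. Inserting these in the quadratic part gives
\begin{align*}
\Phi_1&=a\big[D(1)+\alpha_{11}a^2+\alpha_{12}b^2\big]+\chi\Gamma'a^2b+O_4,\\
\Phi_n&=b\big[D(n)+\alpha_{21}a^2+\alpha_{22}b^2\big]+\chi\Gamma_3a^3+O_4.
\end{align*}
Here the coefficients are analytic in $\mu$, and at $\mu^*$ they are
\begin{gather*}
\alpha_{11}=e_1-\frac{2B(2,-1)B(1,1)}{D(2)},\qquad \alpha_{22}=e_n-\frac{2B(2n,-n)B(n,n)}{D(2n)},\\
\alpha_{12}=e_*-\frac{4B(n+1,-n)B(n,1)}{D(n+1)}-\frac{4B(n,1-n)B(n,-1)}{D(n-1)},\\
\alpha_{21}=e_*-\frac{4B(n+1,-1)B(n,1)}{D(n+1)}-\frac{4B(n-1,1)B(n,-1)}{D(n-1)}.
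\end{gather*}
For $n=3$, where $D(2)=-1/r_1$, we also have $\Gamma_3=-\frac52\omega+2r_1B(2,1)B(1,1)$, which is \eqref{G23}, and
\[
\Gamma'=-\tfrac{15}2\omega+r_1\big(4B(2,-1)B(3,-1)+2B(3,-2)B(1,1)\big)=3(\Gamma_3-20r_1d\nu).
\]

When $\tau_1=\tau_1^*$ we have $D(n)=nD(1)$, and $-D(1)$ is the deviation of $q$ from its value at $\mu^*$. The equation $\Psi_1=0$ shows that this deviation is $O_2$, so the cubic coefficients may be evaluated at $\mu^*$. Eliminating $D(1)$, we find
\[
f=\Big(\frac{\alpha_{21}}n-\alpha_{11}\Big)a^2b+\Big(\frac{\alpha_{22}}n-\alpha_{12}\Big)b^3+\chi\Big(\frac{\Gamma_3}3a^3-\Gamma'ab^2\Big)+O_4.
\]
Substituting $\tau=\omega-n^2-1$ and $q=(n+1)\omega$ gives $e_*/n-e_1=P_1^0$ and $e_n/n-e_*=P_2^0$. By \eqref{factor},
\[
D(2)=\frac{2-n}{r_1},\quad D(n-1)=\frac{2-n}{r_-},\quad D(n+1)=\frac n{r_+},\quad D(2n)=\frac{n(2n-1)}{r_2}.
\]
With \eqref{B}, the remaining terms in the first two coefficients of $f$ are $Q_1$ and $Q_2$.

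If $n=2$, the frequencies $2$ and $n-1$ belong to the kernel. The terms with $D(2)$ and $D(n-1)$ in the denominator are then absent. Instead, $\Phi_1$ contains $2B(2,-1)ab=2(d-2\nu)ab$, and $\Phi_2$ contains $B(1,1)a^2=(d+\nu)a^2$. This gives $\Gamma_2$ and the quadratic part of $f$. If $d=2\nu$ at $\mu^*$, then $\Psi_1=0$ again gives $c-c^*=O_2$. The variation of the coefficients with $c$ then affects $f$ only at order four, and the last expansion follows. \qed

\subsection{Signs of the cubic coefficients}

We prove Proposition \ref{prop:sign}. Let $n\geq4$. Since $3n-\frac72-\frac2n\geq2n$ and $p_n:=\frac12n^3+3n^2-4n-2\in(0,n^3)$, we have
\begin{equation}\label{P0}
P_1^0<-2n(\omega+n^2),\qquad P_2^0<p_n\omega-2n^5<n^3\omega.
\end{equation}
Introduce the positive numbers
\[
X=\frac{2n^2r_2}{2n-1},\qquad Y=4(r_--r_+)=8(3n+1)r_+r_-,\qquad Z=\frac{2r_1}{n-2}-\frac{4r_-}{n(n-2)}.
\]
Collecting terms, we obtain
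\begin{align}
Q_1={}&Y(d+\nu)\Big(d-\frac{n+1}n\nu\Big)-Z(d+\nu)(d-2\nu),\label{Q1}\\
-Q_2={}&X(d+\nu)(d-2\nu)+nY(d^2-nd\nu+n\nu^2)\label{Q2}\\
&+\frac{4r_-}{n-2}(d^2-n^2d\nu+n^2\nu^2)+4n(2n+1)r_+\nu^2.\notag
\end{align}

\smallskip\noindent
\emph{Part (a), when $(d+\nu)(d-2\nu)\geq0$.} Put
\[
t=\Lambda(2),\qquad h_+=2(n+2)(n-1),\qquad h_-=\frac{2n(n-3)(n+1)}{n-2}.
\]
Then $\Lambda(n+1)=t+h_+$ and $Z=\frac2nr_1r_-(t+h_-)$, so
\[
\frac ZY=\frac{(t+h_+)(t+h_-)}{4n(3n+1)t}\geq\frac{\sqrt{h_+h_-}}{n(3n+1)}\geq\frac{n+2}{3n}.
\]
The last inequality is equivalent to $36n(n-3)(n^2-1)\geq(3n+1)^2(n^2-4)$. For $n=4$ this reads $2160\geq2028$, and for $n\geq5$ it follows from $36n(n-3)\geq(3n+1)^2$. Hence \eqref{Q1} gives
\[
Q_1\leq\frac{n-1}{3n}Y(d+\nu)(2d-\nu)\leq\frac{3(n-1)}{4n}Yd^2.
\]
Next, $(\omega+n^2)\Lambda(n+1)\Lambda(n-1)>\omega^3+s_1\omega^2+s_2\omega$, where
\[
s_1=5n^2+4n+2,\qquad s_2=8n^4+12n^3+n^2-2n\geq(2n^2+4n+1)^2.
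\]
The product therefore exceeds $(s_1+2\sqrt{s_2})\omega^2>3(n+1)(3n+1)\omega^2$. Since $|d|\leq(n+1)\omega$, it follows that $Yd^2<\frac83(n+1)(\omega+n^2)$. Thus $Q_1<2n(\omega+n^2)$, and $P_1<0$ by \eqref{P0}.

\smallskip\noindent
\emph{Part (a), when $(d+\nu)(d-2\nu)<0$.} Now $\nu>0$, and $d=\rho\nu$ with $-1<\rho<2$. From $\omega>n^2+1$ we get $\Lambda(n-1)>(3n+1)(n-1)$ and $\Lambda(n+1)<3\Lambda(2)$. Together with $r_2<r_+$, these give
\[
Y\leq\frac{8r_+}{n-1}\leq3r_+,\qquad Z\leq r_1\leq3r_+,\qquad \frac94X\leq3nr_+.
\]
By \eqref{Q1},
\[
\frac{Q_1}{\nu^2}\leq3r_+(\rho+1)\big(\max\{\rho-1,0\}+2-\rho\big)\leq9r_+.
\]
In \eqref{Q2} we have $(\rho+1)(\rho-2)\geq-\frac94$, and the polynomials $\rho^2-n\rho+n$ and $\rho^2-n^2\rho+n^2$ decrease for $\rho\leq2$. Therefore
\begin{align*}
-\frac{Q_2}{\nu^2}&\geq-\tfrac94X-n(n-4)Y-4(n+2)r_-+4n(2n+1)r_+\\
&=-\tfrac94X-(n-1)(n-2)Y+8(n^2-1)r_+\\
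&\geq(8n^2-11n+8)r_+\geq5n^2r_+.
\end{align*}
So $Q_2+\frac12n^2Q_1<0$. Since $P_2^0+\frac12n^2P_1^0<0$ by \eqref{P0}, part (a) is proved.

\smallskip\noindent
\emph{Part (b).} Here $d=(n+1)\omega$. First let $n\geq4$ and $\nu=0$. Then $Q_2<-nr_2d^2$ by \eqref{Q2}, and $P_2^0<p_n(\omega-2n^2)$ by \eqref{P0}. We may assume $\omega>2n^2$. Since $p_n\leq\frac23n(n+1)^2$,
\[
P_2^0\Lambda(2n)<\tfrac23n(n+1)^2(\omega-2n^2)(\omega+7n^2)\leq\tfrac23\cdot\tfrac{81}{56}\,n(n+1)^2\omega^2<nd^2.
\]
Hence $P_2<0$.

Now let $n=3$, so that $\omega>10$, $r_1=r_-=1/(\omega+15)$, $r_+=1/(\omega+35)$, and $r_2=1/(\omega+63)$. We have $P_2^0=\frac{53}2\omega-630$ and
\[
-Q_2=\tfrac{18}5r_2(d+\nu)(d-2\nu)-12r_+(d+\nu)(d-4\nu)+8r_-(d-3\nu)(2d-3\nu).
\]
The quantity $10(-Q_2/r_--2d^2)$ is affine in each of the ratios $r_+/r_-$ and $r_2/r_+$, and both ratios lie in $[\frac12,1]$. At the four corners it equals
\begin{gather*}
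56d^2-396d\nu+1128\nu^2,\qquad 38d^2-378d\nu+1164\nu^2,\\
98d^2-558d\nu+924\nu^2,\qquad 89d^2-549d\nu+942\nu^2.
\end{gather*}
Each of these forms is positive definite. Thus $Q_2\leq-2r_-d^2<-32(\omega-15)$, and $P_2<0$.

\smallskip\noindent
\emph{Part (c).} We prove the stronger statement that, for $n=3$ and any $\nu\geq0$,
\begin{equation}\label{P1three}
\Gamma_3=0\ \text{ and }\ d\nu=0\quad\Longrightarrow\quad P_1<0.
\end{equation}
Both hypotheses hold if \eqref{cubic} vanishes identically, so this is also the fact used at the start of the proof of Theorem \ref{thm:main}. We have $P_1^0=-\frac{29}6\omega-70$ and
\[
Q_1=(d+\nu)\Big[\big(\tfrac{10}3r_1-4r_+\big)d+\big(\tfrac{16}3r_+-4r_1\big)\nu\Big].
\]
If $d\nu=0$, then $Q_1\leq\frac{10}3r_1(d+\nu)^2$. If also $\Gamma_3=0$, this bound equals $\frac{25}{12}\omega$, and so $P_1<0$. \qed

\subsection{The resonant coefficient}\label{sec:gamma}

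We prove Proposition \ref{prop:gamma}. In the complex reduction set $a'=b=b'=0$ and $\mu=\mu^*$, and let $\zeta=ae^{ix}$. By \eqref{rule}, $\eta$ is a convergent power series in $\zeta$, and
\begin{equation}\label{onesided}
\eta=\zeta+\eta_2\zeta^2+\cdots,\qquad \mathcal F(\eta;\mu^*)=\Gamma_n\zeta^n.
\end{equation}

We first consider the dependence on $\nu$. With $\eta_1=1$, the coefficient of $\zeta^j$ in \eqref{onesided}, for $2\leq j\leq n$, gives
\[
D(j)\eta_j+\nu\sum_{m=1}^{j-1}m(j-m)\eta_m\eta_{j-m}+\cdots=\delta_{jn}\Gamma_n.
\]
Each omitted term is a product of coefficients $\eta_m$ whose indices sum to $j$. It has at least two factors and a coefficient independent of $\nu$, or at least four factors and a coefficient proportional to $\nu$. By \eqref{factor}, $D(j)<0$ for $1<j<n$. It follows by induction that, for $j<n$, $\eta_j$ is a polynomial of degree $j-1$ in $\nu$ with positive leading coefficient; at each step the omitted terms have degree at most $j-2$. Taking $j=n$ proves the first assertion.

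Next we show that the problem is local for the waves \eqref{onesided}. For real $\eta$ and $j\geq1$, the function $e^{j(ix+y)}$ is harmonic and bounded below the interface, and therefore
\[
G(\eta)e^{j(ix+\eta)}=-i\partial_xe^{j(ix+\eta)}.
\]
By analyticity this holds for complex $\eta$ in a ball independent of $j$. Since $\zeta e^\eta=\zeta+O(\zeta^2)$, for small $a$ the function $\eta$ in \eqref{onesided} is a convergent power series in $\zeta e^\eta=ae^{ix+\eta}$, without constant term. Hence $G(\eta)\eta=-i\eta_x=\zeta\eta_\zeta$.

Define $\phi=\zeta+O(\zeta^2)$ by $\tanh\phi=\zeta\eta_\zeta$, and let $\mathcal D=(\cosh\phi)\zeta\partial_\zeta$. Using \eqref{Ugraph}, we find
\[
\theta=i\phi,\qquad \partial_s=i\mathcal D,\qquad \kappa=-\mathcal D\phi,\qquad \mathcal D\eta=\sinh\phi,\qquad U_1^2=e^{-2\phi}.
\]

Now let $A=1$, so that $d=q$. We take
\[
u=\tfrac12(1-U_1^2)=\zeta+O(\zeta^2)
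\]
as the independent variable, and denote $d/du$ by a prime. Then
\[
\phi=-\tfrac12\log(1-2u),\qquad \sinh\phi=\frac u{\sqrt{1-2u}},\qquad \mathcal D=V(u)\frac d{du},
\]
where $V=u+V_2u^2+\cdots$ is unknown. The projection $\Pi$ removes the constant term of a power series in $\zeta$, so \eqref{onesided} becomes
\[
E+g\eta-qu=\Gamma_nu^n+O(u^{n+1}),
\]
where $E=\mathcal D^3\phi-\frac12(\mathcal D\phi)^3+\tau\mathcal D\phi+2\nu(\cosh\phi-1)$. Applying $\mathcal D$ eliminates $\eta$:
\begin{equation}\label{ode}
VE'+\frac{gu}{\sqrt{1-2u}}-qV=n\Gamma_nu^n+O(u^{n+1}).
\end{equation}
Since $\phi''=2(\phi')^2$ and $\phi'''=8(\phi')^3$, the one negative term in $E$ is absorbed by $\mathcal D^3\phi$:
\begin{equation}\label{E}
E=\tfrac{15}2V^3(\phi')^3+6V^2V'(\phi')^2+V(VV')'\phi'+\tau V\phi'+2\nu(\cosh\phi-1).
\end{equation}
The series $\phi'=1/(1-2u)$ and $\cosh\phi-1$ have nonnegative coefficients. Thus the coefficient $E_j$ of $u^j$ in $E$ is a polynomial in $V_2,\dots,V_j$ with nonnegative coefficients. We have $E_1=\tau+1$. For $j\geq2$, the unknown $V_j$ enters $E_j$ only through the third and fourth terms of \eqref{E}, as $(\tau+1+j+j^2)V_j$. It therefore enters the coefficient of $u^j$ in $VE'$ as $h(j)V_j$, where
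\[
h(j)=\tau+1+j(\tau+1+j+j^2)=(j+1)(\tau+1+j^2).
\]
The function $h$ is increasing, and $q=h(n)$. So \eqref{ode} gives
\[
\big(h(n)-h(j)\big)V_j=\beta_j\quad(2\leq j<n),\qquad n\Gamma_n=\beta_n,
\]
where $\beta_j$ is a polynomial in $V_2,\dots,V_{j-1}$ with nonnegative coefficients. Its constant term is positive, because $g>0$ and $(1-2u)^{-1/2}$ has positive coefficients. By induction $V_2,\dots,V_{n-1}$ are positive, and hence $\Gamma_n>0$. \qed

\section{Applications}

\subsection{The computed examples}

The computations in \cite{AAS2} have $M=2\pi$, $A=1$, and $\tau_1=2$. In the resonant example, $(k,l)=(1,2)$ and $S=1/9$, so $d=21$ and $\nu=9\widetilde A$. By Theorem \ref{thm:main} there are exactly two Wilton branches for $\widetilde A<7/6$, at least one for $\widetilde A=7/6$, and none for $\widetilde A>7/6$. The limit of $2b/a$, which is the ratio of the two leading Fourier coefficients of $\theta$, agrees with the formal value in \cite[Section 4]{AAS2}. By Theorem \ref{thm:sheet} there are no small asymmetric waves.

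In the non-resonant example, $(k,l)=(2,3)$, $S=1/63$, and $\widetilde A=1/10$. Then $n=3/2$, $\omega=15/4$, $d=75/8$, and $\nu=63/80$. The coefficients are rational numbers, with $P_1\approx-18.7$ and $P_2\approx29.0$. Thus, besides the two Stokes branches reported in \cite{AAS2}, two geometrically distinct branches with $|b/a|\to\sqrt{-P_1/P_2}\approx0.80$ bifurcate at the same speed. In particular, waves with two modes at leading order do occur at fixed parameters when $l/k$ is not an integer.

\subsection{Capillary-gravity waves}

Consider $2\pi$-periodic waves on deep water with unit gravity, speed $c$, and surface tension $1/n$, where $n\geq2$ is an integer. With $q=nc^2$, they solve
\begin{equation}\label{cg}
\Pi\Big[-\kappa+n\eta+\frac q2U_1^2\Big]=0.
\end{equation}
The bifurcation diagram near $q=n+1$ has been studied in \cite{CS}, \cite{RS}, \cite{TJ}, \cite{JT}, \cite{OS}, and we make no claim of novelty for the number of branches. The point of the next theorem is that $\Gamma_n>0$ for every $n$, which is the nonvanishing property sought in \cite{Creedon}.

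\begin{theorem}
Every solution of \eqref{cg} near $(\eta,q)=(0,n+1)$ in $H^2\times\mathbb R$ is a translate of a symmetric one. There are exactly two Wilton branches for $n=2$ and three for $n=3$, and on each of them $b/a$ has a finite nonzero limit. For $n\geq4$ there is exactly one, and on it
\[
b=\frac{2\Gamma_n}{n(10n+1)}a^{n-2}+O(a^{n-1}),\qquad \Gamma_n>0.
\]
\end{theorem}

\begin{proof}
Equation \eqref{cg} is \eqref{F} without the bending terms, with $\tau=1$, $g=n$, $\nu=0$, and $d=q$. The reduction is unchanged, with $H^2\subset C^{1,1/2}$ in place of $H^4$ and with $D(j)=(j-1)(j-n)$ at $q=n+1$. In Section \ref{sec:gamma} we now have $E=V\phi'$ and $h(j)=j+1$. Hence $\Gamma_n>0$, and symmetry follows as in Theorem \ref{thm:sheet}.

Proposition \ref{prop:exp} holds with $r_1=r_2=r_\pm=1$, with each $P_j^0$ replaced by its coefficient of $\omega$, and with $\omega$ replaced by $1$ in \eqref{G23}. For $n=2$ this gives $f=\frac32(a^2-4b^2)+O_3$. For $n\geq3$ it gives
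\[
P_1=-5n-\tfrac12,\qquad P_2=p_n-(n+1)^2\Big(\frac{2n^2}{2n-1}+\frac4{n-2}\Big)<0.
\]
For $n=3$, the polynomial \eqref{cubic} is $\frac1{10}(205-155\rho-1845\rho^2-951\rho^3)$. It is positive at $0$ and negative at $-1$, so it has three simple, nonzero real roots. Lemma \ref{lem:zeros} and the derivation of \eqref{asym} complete the proof.
\end{proof}

\section{Conclusion}

We have shown that interfacial hydroelastic Wilton ripples exist at fixed surface tension for every resonance of order at least four, with no assumptions beyond those of \cite{AAS2}, and that they lie on global curves. For a massless interface, and for a single fluid, existence is decided at every order. For a single fluid we have also described all small resonant waves.

Some degenerate cases remain. With two fluids and positive mass, we have not decided existence at the threshold mass for $n=2$, or at the zeros of $P_2$ (at most two values of the mass) for $n=3$. For other $n$, integer or not, we have not determined the exact number of branches when $P_1P_2=0$. These questions can depend on terms of the reduced equation beyond third order.

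\end{document}
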